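\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Mori--\v Semrl theorem on nonexpansive maps of pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mori and \v Semrl described the nonexpansive maps on the pure states of a Hilbert space of dimension at least three that carry some complete orthogonal system onto another one. Such a map is a Wigner symmetry or, up to unitary operators, the coordinatewise absolute value. We give an elementary proof of about one page that treats all dimensions at once. A single inequality shows that the map acts on coordinates through a multiplicative nonexpansive function on $\bC$, and this function must be $z$, $\overline z$ or $|z|$. The theorems of the same authors on surjective maps follow quickly.
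\end{abstract}

\section{Introduction and statement of main results}

Let $H$ be a complex Hilbert space, not necessarily separable, with $\dim H\ge2$. The pure states of the associated quantum system form the set $\cP(H)$ of rank one projections, which we equip with the operator norm distance. We write $P_x$ for the projection onto the line through a nonzero vector $x$. A \emph{Wigner symmetry} is a map $P_x\mapsto P_{Wx}$, where $W$ is a unitary or antiunitary operator on $H$. By Wigner's theorem \cite{Wig,Bar}, these are precisely the surjective isometries of $\cP(H)$.

Mori and \v Semrl \cite{MS} studied \emph{nonexpansive} maps $\phi\colon\cP(H)\to\cP(H)$, that is, maps with
\[
\|\phi(P)-\phi(Q)\|\le\|P-Q\|,\qquad P,Q\in\cP(H),
\]
as well as \emph{noncontractive} maps, which satisfy the opposite inequality. To state their results, fix an orthonormal basis $\{e_\alpha:\alpha\in\cJ\}$ of $H$ and put $x_\alpha=\langle x,e_\alpha\rangle$. Their basic example of a nonexpansive map that is not an isometry is
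\[
\Phi(P_x)=P_{|x|},\qquad\text{where } |x|=\sum_{\alpha\in\cJ}|x_\alpha|e_\alpha .
\]
An indexed family in $\cP(H)$ is a \emph{complete orthogonal system of projections}, or COSP, if the ranges of its members are pairwise orthogonal and span a dense subspace. Every COSP can be indexed by $\cJ$. The main theorem of \cite{MS} is the following.

\begin{theorem}[{\cite[Theorem 1.5]{MS}}]\label{main}
Let $\dim H\ge3$ and let $\phi\colon\cP(H)\to\cP(H)$ be nonexpansive. Suppose that for some COSP $\{Q_\alpha:\alpha\in\cJ\}$ the family $\{\phi(Q_\alpha):\alpha\in\cJ\}$ is again a COSP. If $\phi$ is not a Wigner symmetry, then
\begin{equation}\label{form}
\phi(P)=V\Phi(UPU^*)V^*,\qquad P\in\cP(H),
\end{equation}
for some unitary operators $U$ and $V$ on $H$.
\end{theorem}

The original proof, the only earlier one known to us, climbs through the dimensions. It analyses nonexpansive maps of the circle by means of a rigidity theorem for compact metric spaces, and it classifies the maps in dimension two. An invariance lemma for subspaces and a block matrix argument then give dimension three, and induction gives all finite dimensions. The general case is reached by gluing operators defined on finite-dimensional subspaces and passing to the limit.

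Our proof replaces these stages by inequality \eqref{key} below. It follows from Lagrange's identity, holds for every vector in every dimension, and shows that $\phi$ transforms each ratio $x_\alpha/x_\beta$ independently of all the other coordinates. Since ratios multiply, only a short lemma on multiplicative functions remains to be proved. We use neither Wigner's theorem nor any result of \cite{MS}.

Several ingredients come from earlier work. Normalizing by a diagonal unitary operator and comparing a general vector with vectors having two nonzero coordinates are familiar from proofs of Wigner's theorem. The closest to ours is the first proof of Simon, Mukunda, Chaturvedi and Srinivasan \cite{SMCS}; see also Geh\'er \cite{Geh}. Those proofs rely on exact preservation of distances. The summation argument giving \eqref{moduli} is a form of the one in \cite[Lemma 2.3]{MS}. An equation like \eqref{product}, for functions on the circle, occurs in the three-dimensional part of \cite[Proposition 3.1]{MS}, and our Lemma \ref{scalar} plays the role of \cite[Corollary 2.6]{MS}, with a different proof.

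The other two main theorems of \cite{MS} need little extra work, so we prove them as well.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{MS}}]\label{onto}
A surjective map $\phi\colon\cP(H)\to\cP(H)$ that is nonexpansive or noncontractive is a Wigner symmetry.
\end{theorem}

Section 2 contains the lemma on multiplicative functions, and Section 3 the proofs of both theorems. In Section 4 we look at how the assumptions were used.

\section{Preliminary results}

For $P,Q\in\cP(H)$ the self-adjoint operator $P-Q$ has trace zero and rank at most two, so $2\|P-Q\|^2=\tr\,(P-Q)^2=2-2\tr(PQ)$. This is the standard formula
\begin{equation}\label{distance}
\|P_x-P_y\|^2=1-\frac{|\langle x,y\rangle|^2}{\|x\|^2\|y\|^2}.
\end{equation}
Given a map $\phi$ on $\cP(H)$ and a vector $x\ne0$, we let $x'$ stand for any vector with
\[
\phi(P_x)=P_{x'}\qquad\text{and}\qquad\|x'\|=\|x\|.
\]
It may be multiplied freely by a scalar of modulus one. By \eqref{distance}, $\phi$ is nonexpansive exactly when
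\begin{equation}\label{inner}
|\langle x',y'\rangle|\ge|\langle x,y\rangle|,\qquad x,y\in H\setminus\{0\}.
\end{equation}

\begin{lemma}\label{scalar}
Suppose that $g\colon\bC\to\bC$ satisfies
\[
g(zw)=g(z)g(w),\qquad |g(z)|=|z|,\qquad |g(z)-g(w)|\le|z-w|
\]
for all $z,w\in\bC$. Then $g$ is one of the functions $z\mapsto z$, $z\mapsto\overline z$, $z\mapsto|z|$.
\end{lemma}

\begin{proof}
We have $g(1)=1$, so squaring $|g(z)-1|\le|z-1|$ gives $\operatorname{Re}g(z)\ge\operatorname{Re}z$. Hence $g(r)=r$ for $r\ge0$. For $\omega_n=e^{2\pi i/n}$, the number $g(\omega_n)$ is an $n$th root of unity with real part at least $\operatorname{Re}\omega_n$, so it is $\omega_n$, $\overline{\omega_n}$ or $1$. Thus one of the three listed functions agrees with $g$ at $\omega_n$ for infinitely many $n$. By multiplicativity it agrees with $g$ at $r\omega_n^k$ for these $n$, all $r\ge0$ and all $k\ge1$. Such points are dense in $\bC$, and both functions are continuous.
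\end{proof}

\section{Proofs of the main results}

We begin with maps that fix the basis projections.

\begin{proposition}\label{fixed}
Let $\dim H\ge3$ and let $\phi\colon\cP(H)\to\cP(H)$ be a nonexpansive map fixing every $P_{e_\alpha}$. Then there are a diagonal unitary operator $D$ and a function $g$, equal to $z$, $\overline z$ or $|z|$, such that for all $x\neq0$
\[
\phi(P_x)=P_{DGx},\qquad\text{where } Gx=\sum_{\alpha\in\cJ}g(x_\alpha)e_\alpha .
\]
\end{proposition}

\begin{proof}
Taking $y=y'=e_\alpha$ in \eqref{inner} gives $|x'_\alpha|\ge|x_\alpha|$ for all $\alpha$. Since $\|x'\|=\|x\|$, Parseval's identity forces
\begin{equation}\label{moduli}
|x'_\alpha|=|x_\alpha|,\qquad\alpha\in\cJ.
\end{equation}
In particular, for $\alpha\ne\beta$ there is a unique function $g_{\alpha\beta}\colon\bC\to\bC$ with
\[
\phi(P_{ze_\alpha+e_\beta})=P_{g_{\alpha\beta}(z)e_\alpha+e_\beta},\qquad |g_{\alpha\beta}(z)|=|z|.
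\]
Single out an index and call it $0$. Define $De_0=e_0$ and $De_\alpha=g_{\alpha0}(1)e_\alpha$ for $\alpha\ne0$. Replacing $\phi$ by $D^*\phi(\cdot)D$, we may assume that $g_{\alpha0}(1)=1$ for all $\alpha\ne0$, and we have to prove that $\phi(P_x)=P_{Gx}$.

For $x\neq0$, $z\in\bC$ and $\alpha\ne\beta$, consider Lagrange's identity
\[
|\langle x,ze_\alpha+e_\beta\rangle|^2+|x_\alpha-zx_\beta|^2=(1+|z|^2)(|x_\alpha|^2+|x_\beta|^2).
\]
Replace $x$ by $x'$ and $z$ by $g_{\alpha\beta}(z)$. The right side is unchanged by \eqref{moduli}, and the first term on the left does not decrease by \eqref{inner}. So the second term does not increase:
\begin{equation}\label{key}
|x'_\alpha-g_{\alpha\beta}(z)x'_\beta|\le|x_\alpha-zx_\beta|.
\end{equation}
The choice $x=we_\alpha+e_\beta$ shows that $|g_{\alpha\beta}(w)-g_{\alpha\beta}(z)|\le|w-z|$. For arbitrary $x$, \eqref{key} shows that
\begin{equation}\label{ratio}
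x_\alpha=zx_\beta\quad\Longrightarrow\quad x'_\alpha=g_{\alpha\beta}(z)x'_\beta .
\end{equation}

Now let $\alpha,\beta,0$ be distinct; such indices exist because $\dim H\ge3$. Take $x=zwe_\alpha+we_\beta+e_0$ and choose $x'$ with $x'_0=1$. Then \eqref{ratio} gives $x'_\beta=g_{\beta0}(w)$ and two expressions for $x'_\alpha$:
\begin{equation}\label{product}
g_{\alpha0}(zw)=g_{\alpha\beta}(z)\,g_{\beta0}(w),\qquad z,w\in\bC.
\end{equation}
Putting $w=1$ we get $g_{\alpha0}=g_{\alpha\beta}$, and then putting $z=1$ we get $g_{\alpha0}=g_{\beta0}$. Hence all the functions whose first index is not $0$ coincide with a single function $g$. It is multiplicative by \eqref{product}, so by Lemma \ref{scalar} it is $z$, $\overline z$ or $|z|$.

Finally, let $x\ne0$ be arbitrary. Pick $\beta$ with $x_\beta\ne0$, taking $\beta=0$ if possible. Scaling $x$ changes neither $P_x$ nor $P_{Gx}$, so we may assume that $x_\beta=x'_\beta=1$. Then $x'_\alpha=g(x_\alpha)$ for every $\alpha$. Indeed, for $\alpha\notin\{0,\beta\}$ this is \eqref{ratio}, and for $\alpha\in\{0,\beta\}$ we have $x'_\alpha=x_\alpha\in\{0,1\}$. Thus $x'=Gx$.
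\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose unitary operators $U$ and $T$ with $UQ_\alpha U^*=P_{e_\alpha}$ and $TP_{e_\alpha}T^*=\phi(Q_\alpha)$ for all $\alpha$. Proposition \ref{fixed} applies to the map $P\mapsto T^*\phi(U^*PU)T$. With $V=TD$ it gives
\begin{equation}\label{final}
\phi(P_x)=P_{VGUx},\qquad x\ne0.
\end{equation}
If $g$ is $z$ or $\overline z$, then $VGU$ is unitary or antiunitary, so $\phi$ is a Wigner symmetry. If $g$ is $|z|$, then \eqref{final} is \eqref{form}.
\end{proof}

This completes the proof of the main theorem. We turn to its consequences, starting with the extension \cite[Proposition 3.3]{MS} to maps whose image merely contains a COSP. The argument for $K=H$ below is that of Mori and \v Semrl. We use repeatedly that $x'\perp y'$ implies $x\perp y$, by \eqref{inner}.

\begin{corollary}\label{image}
Let $\dim H\ge3$, let $\phi\colon\cP(H)\to\cP(H)$ be nonexpansive, and let $f_\alpha$, $\alpha\in\cJ$, be unit vectors such that $\{\phi(P_{f_\alpha}):\alpha\in\cJ\}$ is a COSP. Then the $f_\alpha$ form an orthonormal basis of a closed subspace $K$. Either $K=H$ and $\phi$ is a Wigner symmetry, or $H$ has an orthonormal basis $\{b_\alpha:\alpha\in\cJ\}$ such that
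\begin{equation}\label{abs}
\phi(P_v)=P_{\sum_\alpha|\langle v,f_\alpha\rangle|b_\alpha},\qquad v\in K\setminus\{0\}.
\end{equation}
\end{corollary}

\begin{proof}
The $f_\alpha$ are pairwise orthogonal because the $f'_\alpha$ are. The preceding proof, with the unitary operator $U\colon K\to H$ given by $Uf_\alpha=e_\alpha$, yields \eqref{final} for $x\in K$. If $g$ is $|z|$, we obtain \eqref{abs} with $b_\alpha=Ve_\alpha$.

Otherwise $W=VGU$ is a linear or conjugate-linear isometry of $K$ onto $H$, and it remains to show that $K=H$. Suppose that $0\ne w\in K^\perp$, and let $0\ne v\in K$. If $u\in K$ and $Wu\perp(v+w)'$, then $u\perp v+w$, and hence $Wu\perp Wv$. As $W$ is onto, it follows that $\phi(P_{v+w})=P_{Wv}$. Replacing $v$ by $tv$ and letting $t\to0$, we get $\phi(P_w)=P_{Wv}$ for every nonzero $v\in K$, which is absurd.
\end{proof}

The next proof shortens the argument with cube roots of unity given in \cite{MS}.

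\begin{proof}[Proof of Theorem \ref{onto}]
A noncontractive surjection is a bijection with nonexpansive inverse, so we may assume that $\phi$ is nonexpansive.

Let $\dim H=2$. Any preimage of $I-\phi(Q)$ is orthogonal to $Q$, so $\phi(I-Q)=I-\phi(Q)$. The inequality $\tr(\phi(P)\phi(Q))\ge\tr(PQ)$ also holds with $I-Q$ in place of $Q$, and is therefore an equality. So $\phi$ is a surjective isometry, and Wigner's theorem applies.

Let $\dim H\ge3$. By surjectivity Corollary \ref{image} applies, and we must rule out \eqref{abs}. Suppose that it holds. Label three indices $1,2,3$, put $\omega=e^{2\pi i/3}$ and $y=b_1+\omega b_2+\omega^2b_3$, and choose $a$ with $\phi(P_a)=P_y$. For small $\varepsilon>0$ the vector $x=a+\varepsilon f_1$ is not orthogonal to $f_1$. By continuity, $u=\phi(P_x)y$ tends to $y$ as $\varepsilon\to0$. So for small $\varepsilon$ we have $\phi(P_x)=P_u$, and $0$ lies inside the triangle with vertices $\langle u,b_j\rangle$, $j=1,2,3$. That is,
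\[
u\perp t_1b_1+t_2b_2+t_3b_3\qquad\text{for some } t_1,t_2,t_3>0.
\]
By \eqref{abs} and \eqref{inner}, $x$ is orthogonal to both vectors $\pm t_1f_1+t_2f_2+t_3f_3$. Hence $x\perp f_1$, a contradiction.
\end{proof}

\section{Optimality of the assumptions}

The proof of Proposition \ref{fixed} uses \eqref{inner} only for vectors $y$ with at most two nonzero coordinates. Consequently, Theorem \ref{main} remains true if $\|\phi(P)-\phi(Q)\|\le\|P-Q\|$ is required only when $Q\le Q_\alpha+Q_\beta$ for some $\alpha\ne\beta$, with $P$ arbitrary.

The assumption $\dim H\ge3$ enters only through \eqref{product}. Mori and \v Semrl showed that it cannot be dropped. Here is one member of the family of maps that they describe in \cite[Proposition 2.7]{MS}.

\begin{example}
Let $H=\bC^2$ and $g(z)=\operatorname{Re}z+i\,|\operatorname{Im}z|$. The map defined by $\phi(P_{e_1})=P_{e_1}$ and $\phi(P_{ze_1+e_2})=P_{g(z)e_1+e_2}$ is nonexpansive and fixes a COSP, but it is neither a Wigner symmetry nor of the form \eqref{form}.
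\end{example}

\begin{proof}
The map fixes $P_{e_1}$ and $P_{e_2}$. By \eqref{distance} and Lagrange's identity,
\[
\|P_{ze_1+e_2}-P_{we_1+e_2}\|^2=\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)}
\]
and $\|P_{ze_1+e_2}-P_{e_1}\|^2=1/(1+|z|^2)$. Since $g$ is nonexpansive and preserves moduli, $\phi$ is nonexpansive. It is not injective, so it is not a Wigner symmetry. Every projection has at most two preimages under $\phi$, whereas $P_{e_1+e_2}$ has infinitely many under $\Phi$. This excludes \eqref{form}.
\end{proof}

\end{document}
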